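\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,a4wide,hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\e}{\mathrm e}
\renewcommand{\d}{\mathrm d}
\renewcommand{\O}{\mathrm O}
\newcommand{\1}{\mathbf 1}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cW}{\mathcal W}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cG}{\mathcal G}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\T}{\mathsf T}
\newcommand{\sH}{\mathsf H}
\newcommand{\sk}{\mathsf k}
\newcommand{\sg}{\mathsf g}
\newcommand{\Vs}{V^\star}
\newcommand{\Imin}{I_{\min}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\jy}{\langle y\rangle}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
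\newtheorem{hypothesis}{Assumption}
\newtheorem{remark}{Remark}

\title{Low-temperature spectral asymptotics for reversible diffusions\\ in irregular domains, and optimal metastable states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the low-temperature Dirichlet spectrum of the generator of the overdamped Langevin dynamics, in open sets which may depend on the temperature. Blassel, Leli\`evre and Stoltz obtained a harmonic approximation and an Eyring--Kramers formula when the boundary is asymptotically flat near each critical point and normal to an eigenvector of the Hessian. We remove this requirement, together with all regularity of the boundary. The harmonic approximation holds uniformly over all open subsets of a compact set, with error $\O(\beta^{-1/2})$. In the Eyring--Kramers formula, each saddle point is weighted by a capacity of the rescaled domain. The formula covers wells with several minima and boundaries which retreat into the well, and it improves the known remainder in the flat case. We also prove a sharp isoperimetric inequality between this capacity and the local principal eigenvalue. For a generic single well, it determines the asymptotics of the largest separation of timescales among all open sets which contain no other trap.
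\end{abstract}

\section{Introduction}\label{sec:intro}
Let $V:\R^d\to\R$ be a smooth Morse function and let $\beta>0$ be an inverse temperature. This work concerns the overdamped Langevin dynamics
\begin{equation}\label{eq:sde}
\d X_t=-\nabla V(X_t)\,\d t+\sqrt{2/\beta}\,\d W_t,
\end{equation}
killed when it leaves a bounded open set $\Omega$. Its generator is $\mathcal L_\beta=\beta^{-1}\Delta-\nabla V\cdot\nabla$, and we write $\lambda_{1,\beta}(\Omega)\le\lambda_{2,\beta}(\Omega)\le\dots$ for the Dirichlet eigenvalues of $-\mathcal L_\beta$ in $\Omega$.

\paragraph{Local metastability.}
In a smooth connected domain, the process conditioned on survival converges to a quasi-stationary distribution at rate $\lambda_{2,\beta}-\lambda_{1,\beta}$. Started from this distribution, it exits at rate $\lambda_{1,\beta}$, see~\cite{LBLLP}. The ratio $\lambda_{2,\beta}/\lambda_{1,\beta}$ therefore measures how metastable $\Omega$ is. It also governs the efficiency of the Parallel Replica algorithm~\cite{V98}.

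\paragraph{Shape optimization.}
Blassel, Leli\`evre and Stoltz~\cite{BLS,BLSb} proposed to define metastable states by maximizing this ratio with respect to $\Omega$. For $V=0$, this is the Payne--P\'olya--Weinberger problem~\cite{PPW}, solved by Ashbaugh and Benguria~\cite{AB}. The paper~\cite{BLSb} develops numerical methods for general $V$. In~\cite{BLS}, the problem is solved as $\beta\to\infty$ within a family of domains described by one parameter per critical point. Whether other shapes do better is not decided there.

\paragraph{Low-temperature spectral asymptotics.}
Sharp asymptotics of exponentially small eigenvalues, known as Eyring--Kramers formul\ae, were proved in~\cite{BGK,HKN} without boundary, and in~\cite{HN} for boundaries free of critical points. Le Peutrec and Nectoux~\cite{LPN} allow saddle points on a fixed smooth boundary, provided that the normal there is the unstable direction. Alignment conditions of this type also appear in~\cite{LLPN} and, for non-reversible diffusions, in~\cite{LMN}.

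The closest work to ours is~\cite{BLS}, where the domain depends on $\beta$. Near each critical point, after magnification by $\sqrt\beta$, it must converge to a half-space $\{y_1<\alpha\}$, where $\alpha\in(-\infty,+\infty]$ and $y_1$ is the coordinate along an eigenvector of the Hessian (the unstable one at an index-one saddle point). The eigenvalues then converge to those of harmonic oscillators on half-spaces. For a single well, the Eyring--Kramers rate through a saddle point with negative eigenvalue $-\kappa$ is multiplied by $1/\Phi(\sqrt\kappa\alpha)$, where $\Phi$ is the standard Gaussian distribution function. The regime $\alpha=-\infty$ and the case of several minima are left open.

\paragraph{Contributions and outline.}
We obtain the following results.
\begin{itemize}
\item Theorem~\ref{thm:harm} gives the harmonic approximation, with a rate, uniformly over all open subsets of a compact set.
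\item Theorem~\ref{thm:ek}, our main result, is an Eyring--Kramers formula with no assumption of flatness, alignment or regularity, and with any number of minima in the well. It contains the formula of~\cite{BLS} and removes a term from its remainder (Corollary~\ref{cor:bls}). It also covers the regime $\alpha\to-\infty$ (Corollary~\ref{cor:flat}), and fixed domains with tilted boundaries or corners at saddle points (Corollary~\ref{cor:cone}).
\item Theorem~\ref{thm:iso} is an isoperimetric inequality for the local problem at a saddle point. It leads to Theorem~\ref{thm:opt}: for a generic well, the optimal value found in~\cite{BLS} within a finite-dimensional family is asymptotically optimal among all open sets containing no other trap.
\end{itemize}
We do not compute exponentially small eigenvalues beyond the first, nor the contribution of boundary points far from the saddle points. For fixed smooth domains, both are treated in~\cite{LPN}.

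Several of our tools are borrowed. The proof of Theorem~\ref{thm:harm} combines the localization scheme of~\cite{S83} with Agmon estimates~\cite{Ag}. Expressing rates through capacities which add up over saddle points is the idea of the potential-theoretic approach~\cite{BEGK,BGK,AJV}. Our quasimode is glued from local profiles, as in~\cite{LPN,BLS}. The difference is that our profiles are not explicit, and that we estimate the residual in a dual energy norm, which requires no smoothness. The trial function behind Theorem~\ref{thm:iso} is modeled on that of~\cite{AB}.

Section~\ref{sec:setting} describes the setting and Section~\ref{sec:results} states the results. The proofs occupy Sections~\ref{sec:proofharm} to~\ref{sec:proofopt}.

\section{Setting and notation}\label{sec:setting}
\subsection{Notation}
All domains are open subsets of a fixed compact set $\cK$, which contains $N\ge1$ critical points $z_0,\dots,z_{N-1}$ of $V$. The constants $c,C>0$ may change from line to line. They never depend on $\beta$, on the domain, or on the radii $R$ and $S$ introduced below, and $\beta$ is always assumed larger than such a constant. We write $B_s=B(0,s)$ and $\jy=(1+|y|^2)^{1/2}$. We fix two smooth cutoff functions with values in $[0,1]$: the function $\zeta\in C^\infty_{\mathrm c}(B_1)$ equals $1$ on $B_{1/2}$, and the function $\theta$ equals $1$ on $(-\infty,-2]$ and $0$ on $[-1,+\infty)$.

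\paragraph{Dirichlet eigenvalues.}
Let $\Vs$ be a reference energy, to be chosen in Section~\ref{subsec:geom}. We set
\[
\d\mu=\beta^{d/2}\e^{-\beta(V-\Vs)}\,\d x,\qquad \|u\|^2=\int u^2\,\d\mu,\qquad \cE(u,v)=\frac1\beta\int\nabla u\cdot\nabla v\,\d\mu,\qquad \cE(u)=\cE(u,u).
\]
The $\lambda_{k,\beta}(\Omega)$ are the min-max values of $\cE(u)/\|u\|^2$ on $H^1_0(\Omega)$, whose elements are extended by zero. They are non-increasing in $\Omega$. The eigenvalues of the empty set are $+\infty$.

\paragraph{Critical points and charts.}
Let $(v^{(i)}_j)_{1\le j\le d}$ be an orthonormal eigenbasis of $\nabla^2V(z_i)$, with eigenvalues $\nu^{(i)}_j$. If $z_i$ has index one, we arrange that $\nu_1^{(i)}=-\kappa_i<0$. We set
\[
q_i(y)=\frac12\sum_{j=1}^d\nu_j^{(i)}y_j^2,\qquad t_i(x)=(x-z_i)\cdot v_1^{(i)}.
\]
For each $i$, we fix a smooth local diffeomorphism $\Theta_i$ with $\Theta_i(0)=z_i$ and $\partial_j\Theta_i(0)=v_j^{(i)}$. One may take the affine chart. One may also take a Morse chart, for which $V\circ\Theta_i=V(z_i)+q_i$. We let $p=1$ if all the charts are Morse charts and $p=3$ otherwise, and we define
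\[
\Theta_{i,\beta}(y)=\Theta_i(y/\sqrt\beta),\qquad L=r\beta^{1/(2p)}.
\]
Here $r\in(0,1)$ is any sufficiently small constant. It is chosen after the charts and after the constants $r_0,r_1,c_1,c_\star$ of Section~\ref{subsec:geom}. In particular, the balls $B(z_i,6r)$ are disjoint, and for $0<|y|\le L$ and $S\le L$,
\begin{equation}\label{eq:chart}
\frac{|y|}2<\sqrt\beta\,|\Theta_{i,\beta}(y)-z_i|<2|y|,\qquad \Theta_{i,\beta}(B_S)\supset B\Big(z_i,\frac S{2\sqrt\beta}\Big),\qquad \big|\beta\big(V\circ\Theta_{i,\beta}-V(z_i)\big)-q_i\big|(y)\le1 .
\end{equation}

\subsection{Local models}\label{subsec:models}
A \emph{model of $\Omega$ at $z_i$, of radius $S\in[1,L]$}, is any open set $D_i\subset\R^d$ such that
\[
D_i\cap B_S=\{y\in B_S:\ \Theta_{i,\beta}(y)\in\Omega\}.
\]
The \emph{canonical model} is $\R^d\setminus\{y\in\overline B_L:\Theta_{i,\beta}(y)\notin\Omega\}$. It has radius $L$. We omit the index $i$ when a single critical point is involved.

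\paragraph{Local spectrum.}
Let $\d m_i=Z_i^{-1}\e^{-q_i}\d y$, where $Z_i=\kappa_i(2\pi)^{d/2-1}|\det\nabla^2V(z_i)|^{-1/2}$ if $z_i$ has index one, and $Z_i=1$ otherwise. We write $\|\cdot\|_m$ for the norm of $L^2(m)$. Let $X$ be the Hilbert space of functions $v$ with $v,\nabla v\in L^2(m)$, and let $X(D)$ be the closure of $C_{\mathrm c}^\infty(D)$ in $X$. Truncation shows that $X(\R^d)=X$. We denote by $\Lambda^{(i)}_k(D)$, $k\geq1$, the min-max values of $\|\nabla v\|_m^2/\|v\|_m^2$ on $X(D)$.

For $D=\R^d$, the associated operator is unitarily equivalent to a harmonic oscillator, with eigenvalues
\begin{equation}\label{eq:fullspec}
\sum_{j=1}^d|\nu_j|\big(n_j+\1_{\nu_j<0}\big),\qquad n\in\mathbb N^d .
\end{equation}
Hence $X$ embeds compactly in $L^2(m)$, and the $\Lambda_k(D)$ are eigenvalues for every non-empty $D$. Moreover $\Lambda_1(D)\ge\Lambda_1(\R^d)>0$ unless the critical point is a local minimum.

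\paragraph{Transmission coefficient.}
Suppose that the critical point has index one. Writing $y=(t,y')$, we have
\[
\d m=w(t)\,\d t\,\sg(\d y'),\qquad w(t)=\sqrt{2\pi/\kappa}\;\e^{\kappa t^2/2},
\]
where $\sg$ is a Gaussian probability measure. By~\eqref{eq:fullspec},
\begin{equation}\label{eq:poincare}
\kappa\|v\|_m^2\le\|\nabla v\|_m^2\qquad\text{for all }v\in X.
\end{equation}
For $\alpha\in(-\infty,+\infty]$, let
\[
E(\alpha)=\{y_1<\alpha\},\qquad h_\alpha(y)=\Big(1-\frac{\Phi(\sqrt\kappa y_1)}{\Phi(\sqrt\kappa\alpha)}\Big)_+ .
\]
We call $h$ \emph{admissible for $D$} if $h-h_\infty\in X$ and $\eta h\in H_0^1(D)$ for every $\eta\in C_{\mathrm c}^\infty(\R^d)$. Since $w$ is bounded from below, such a function satisfies $h(t,\cdot)\to1$ in $L^2(\sg)$ as $t\to-\infty$. The \emph{transmission coefficient} of $D$ is the capacity
\begin{equation}\label{eq:defT}
\T(D)=\inf\big\{\|\nabla h\|_m^2:\ h\text{ admissible for }D\big\}.
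\end{equation}
It is non-increasing in $D$. When it is finite, the admissible functions form a closed affine space directed by $X(D)$. By~\eqref{eq:poincare} there is then a unique minimizer $h_D$, characterized by
\begin{equation}\label{eq:harmonic}
\int\nabla h_D\cdot\nabla v\,\d m=0\qquad\text{for all }v\in X(D).
\end{equation}
Truncation gives $0\le h_D\le1$. Since $wh_\alpha'$ is constant on $E(\alpha)$, we have $h_{E(\alpha)}=h_\alpha$. Consequently,
\begin{equation}\label{eq:Tbasic}
\T(E(\alpha))=\frac1{\Phi(\sqrt\kappa\alpha)},\qquad \T(D)=1+\|\nabla(h_D-h_\infty)\|_m^2 ,
\end{equation}
where the second identity follows from~\eqref{eq:harmonic} for $\R^d$.

\subsection{Geometric assumptions}\label{subsec:geom}
Nothing in this subsection is needed for Theorem~\ref{thm:harm}.

\paragraph{The well and its gates.}
Let $\cW$ be a connected component of $\{V<\Vs\}$ whose closure lies in the interior of $\cK$. It may contain several local minima. Let $z_0$ minimize $V$ on $\cW$, and set $\sH=\Vs-V(z_0)$. Near an index-one critical point of $\partial\cW$, the set $\{V<\Vs\}$ has two components. We call the point a \emph{gate} if exactly one of them lies in $\cW$. We assume that the set $\cZ=\{z_i:i\in\Imin\}$ of gates is non-empty, and for $i\in\Imin$ we let $v_1^{(i)}$ point away from $\cW$. The classical prefactors are
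\begin{equation}\label{eq:ki}
\sk_i=\frac{\kappa_i}{2\pi}\,|\det\nabla^2V(z_i)|^{-1/2}\Big(\sum_{z\in\mathrm{Argmin}_{\cW}V}\big(\det\nabla^2V(z)\big)^{-1/2}\Big)^{-1}.
\end{equation}
We fix $c_1>0$ such that $V<\Vs-2c_1$ at all critical points in $\cW$, and set $\cW'=\cW\cap\{V<\Vs-c_1\}$. This set is smooth. It is also connected, because the gradient flow pushes any path in $\cW$ into $\cW'$.

\paragraph{The inner side of the gates.}
By the Morse lemma, there is a small $r_0>0$ such that, in $\overline B(z_i,r_0)$ for $i\in\Imin$,
\begin{equation}\label{eq:gate}
V-\Vs\ge c|x-z_i|^2-Ct_i^2,\qquad \overline\cW=\{V\le\Vs,\ t_i\le0\}.
\end{equation}
Every point of $\overline\cW\setminus\cZ$ has a neighborhood in which $\{V\le\Vs\}\subset\overline\cW$, by the implicit function theorem or the Morse lemma. Define
\[
\cN=\{\dist(\cdot,\cW)<r_1\},\qquad \cO=\cN\setminus\bigcup_{i\in\Imin}\big(\overline B(z_i,r_0)\cap\{t_i\ge0\}\big).
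\]
By compactness, we may fix $r_1>0$ so that $\overline\cN\subset\cK$, the set $\overline\cN\setminus\overline\cW$ contains no critical point, and
\begin{equation}\label{eq:above}
V>\Vs\qquad\text{on }\overline\cO\setminus\overline\cW .
\end{equation}
The boundary $\partial\cO$ meets $\overline\cW$ only at the gates, and coincides with $\{t_i=0\}$ near the gate $z_i$. By~\eqref{eq:gate} and~\eqref{eq:above}, for $c_\star>0$ small enough the set $\cQ=\{V-\Vs<c_\star\dist(\cdot,\cZ)^2\}$ satisfies
\begin{equation}\label{eq:cone}
\cQ\cap\partial\cO=\varnothing,\qquad |t_i(x)|\ge c|x-z_i|\quad\text{on }\cQ\cap B(z_i,r_0).
\end{equation}
As $r$ is small, it follows that for $i\in\Imin$ and $|y|\le L$,
\begin{equation}\label{eq:side}
\text{if }\Theta_{i,\beta}(y)\in\cQ,\text{ then }|y_1|\ge c|y|,\text{ and }\Theta_{i,\beta}(y)\in\cO\text{ exactly when }y_1<0 .
\end{equation}
Let $M=d+9$ and $\rho(x)=\sqrt\beta\,\dist(x,\cZ)$. Fix $R_0\ge2$ such that $M\log s<c_\star s^2$ for $s\ge R_0$. For $R\ge R_0$, define
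\[
\cG_{\beta,R}=\big\{x\in\cO:\ \rho(x)>R,\quad \beta(V(x)-\Vs)<M\log\rho(x)\big\}\subset\cQ .
\]
This is the well, thickened by an energy $\O(\beta^{-1}\log\beta)$, with balls of radius $R/\sqrt\beta$ removed around the gates. We use two assumptions on $\Omega$. In the first, $c_0>0$ is a fixed constant.

\begin{hypothesis}
There is no trap outside the well:
\begin{equation}\label{ek1}\tag{\bf EK1}
\lambda_{1,\beta}(\Omega\setminus\overline\cW)\ge c_0 .
\end{equation}
\end{hypothesis}
\begin{hypothesis}
The domain contains the well away from the gates:
\begin{equation}\label{ek2}\tag{\bf EK2}
\cG_{\beta,R}\subset\Omega\qquad\text{for some }R\in[R_0,L/16].
\end{equation}
\end{hypothesis}
By Lemma~\ref{lem:notrap} below, \eqref{ek1} holds with some $c_0$ whenever $\Omega$ stays at a fixed distance from the local minima outside $\cW$. Assumption~\eqref{ek2} leaves $\Omega$ entirely free within distance $R/\sqrt\beta$ of the gates.

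\subsection{Comparison with previous work}\label{subsec:bls}
In~\cite{BLS}, the domains $\Omega_\beta\subset\cK$ are smooth. There are numbers $\alpha^{(i)}\in(-\infty,+\infty]$ and scales $\gamma\ll\beta^{-1/2}$ and $\delta\gg\sqrt{\log\beta/\beta}$ such that, for every critical point,
\begin{equation}\label{eq:blsflat}
B(z_i,\delta)\cap\{t_i<\alpha^{(i)}/\sqrt\beta-\gamma\}\ \subset\ B(z_i,\delta)\cap\Omega_\beta\ \subset\ \{t_i<\alpha^{(i)}/\sqrt\beta+\gamma\}.
\end{equation}
For the Eyring--Kramers formula, $z_0$ must be the only local minimum with $\alpha^{(i)}=+\infty$. If $\cA$ is its basin of attraction, $\Vs$ is the minimum of $V$ on $\partial\overline\cA$, and $\Imin$ indexes the minimizers. The set $\cA\cap\{V<\Vs\}$ is bounded, $\delta$ is smaller than a constant, and for some $C_V>0$,
\begin{equation}\label{eq:blswell}
\big(\cA\cap\{V<\Vs+C_V\delta^2\}\big)\setminus\bigcup_{i\in\Imin}B(z_i,\delta)\subset\Omega_\beta .
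\end{equation}
In our notation $\cW=\overline\cA\cap\{V<\Vs\}$, and the two definitions of $\Imin$ agree. We check in Section~\ref{subsec:cor} that these hypotheses imply~\eqref{ek1}, and~\eqref{ek2} with $R$ independent of $\beta$.

\section{Statement of the main results}\label{sec:results}
\subsection{Uniform harmonic approximation}
Given models $D_0,\dots,D_{N-1}$, let $\lambda_1^{\mathrm H}\le\lambda_2^{\mathrm H}\le\dots$ be the numbers $\Lambda_n^{(i)}(D_i)$, for $0\le i<N$ and $n\ge1$, listed with multiplicity.

\begin{theorem}\label{thm:harm}
For every $\bar\lambda>0$, there are $c,C,\beta_0>0$ with the following property. For all $\beta\ge\beta_0$, all open sets $\Omega\subset\cK$, all models of $\Omega$ of radius $S\in[1,L]$, and all $k\ge1$,
\[
\big|\min\{\lambda_{k,\beta}(\Omega),\bar\lambda\}-\min\{\lambda_k^{\mathrm H},\bar\lambda\}\big|\le C\big(\beta^{-1/2}+\e^{-cS^2}\big).
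\]
\end{theorem}
For the canonical models, the error is $\O(\beta^{-1/2})$.

\subsection{An Eyring--Kramers formula for irregular domains}
For $i\in\Imin$, let $\Gamma_i=\{y_1\le0,\ q_i(y)\le M\log\jy-2M\}$. This set is the counterpart of the well in the local problem.

\begin{theorem}\label{thm:ek}
There are $C,\beta_0>0$ with the following property. Let $\beta\ge\beta_0$, and let $\Omega\subset\cK$ be an open set satisfying~\eqref{ek1} and~\eqref{ek2}. For $i\in\Imin$, let $D_i$ be the canonical model of $\Omega$, or any other model of radius $L$ containing $\Gamma_i\setminus B_L$. Then $\T_i:=\T(D_i)$ is finite and, with $\varepsilon=R^p/\sqrt\beta$,
\begin{equation}\label{eq:ek}
\lambda_{1,\beta}(\Omega)=\e^{-\beta\sH}\sum_{i\in\Imin}\sk_i\T_i\,(1+e_i),\qquad |e_i|\le C\Big(\varepsilon\sqrt{1-1/\T_i}+\varepsilon^2\Big).
\end{equation}
\end{theorem}
The models need not converge as $\beta\to\infty$, and the $\T_i$ need not stay bounded. With Morse charts, the remainder tends to zero as soon as $R=o(\sqrt\beta)$.

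We give three consequences. The first concerns the setting of~\cite{BLS}. Let $\lambda^{\mathrm H}_{k,\alpha}$ be the harmonic eigenvalues of the models $E(\alpha^{(i)})$.

\begin{corollary}\label{cor:bls}
Under~\eqref{eq:blsflat}, $\lambda_{k,\beta}(\Omega_\beta)=\lambda_{k,\alpha}^{\mathrm H}+\O(\sqrt\beta\gamma+\beta^{-1/2})$ for each $k$. Under all the hypotheses of Section~\ref{subsec:bls},
\[
\lambda_{1,\beta}(\Omega_\beta)=\e^{-\beta\sH}\sum_{i\in\Imin}\frac{\sk_i\,(1+e_i)}{\Phi(\sqrt{\kappa_i}\alpha^{(i)})},\qquad e_i=\begin{cases}\O(\beta^{-1}),&\alpha^{(i)}=+\infty,\\ \O(\sqrt\beta\gamma+\beta^{-1/2}),&\alpha^{(i)}<+\infty.\end{cases}
\]
\end{corollary}
In~\cite{BLS}, the first statement has no rate. Both remainders $e_i$ there contain the further term $\beta^{-1}\delta^{-2}$, which can be almost as large as $1/\log\beta$.

The second consequence is a formula which is uniform in the position of a flat boundary. For small $\tau$, let $\overline V_i(\tau)$ be the local minimum value of $V$ near $z_i$ on the hyperplane $\{t_i=\tau\}$.

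\begin{corollary}\label{cor:flat}
There is $\tau_0>0$ such that the following holds uniformly for $|\tau_i|\le\tau_0$. Suppose that $\Omega$ satisfies~\eqref{ek1}, coincides with $\{t_i<\tau_i\}$ in $B(z_i,r_0)$ for each $i\in\Imin$, and contains the part of $\cG_{\beta,R_0}$ outside these balls. Then
\[
\lambda_{1,\beta}(\Omega)=\e^{-\beta\sH}\sum_{i\in\Imin}\frac{\sk_i}{\Phi\Big(\mathrm{sgn}(\tau_i)\sqrt{2\beta(\Vs-\overline V_i(\tau_i))}\Big)}\Big(1+\O\big(\beta^{-1/2}+\max_j(\tau_j)_-\big)\Big).
\]
\end{corollary}
For a single gate and $\beta^{-1/2}\ll-\tau\ll1$, the Gaussian tail estimate turns this into
\[
\lambda_{1,\beta}(\Omega)\sim\sk\sqrt{2\pi\beta\kappa}\,|\tau|\,\e^{-\beta(\overline V(\tau)-V(z_0))}.
\]
This proves the crossover to the regime of~\cite{HN} which is derived formally in~\cite[Section~3.2]{BLS}. It also shows that the formula of~\cite{BLS}, with $\alpha=\sqrt\beta\tau$, stays correct for $|\tau|\ll\beta^{-1/3}$. That formula fails for $\beta^{-1/3}\ll-\tau\ll1$ if $\overline V'''(0)\neq0$.

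The third consequence concerns domains which do not depend on $\beta$.

\begin{corollary}\label{cor:cone}
Let $\Omega\supset\overline\cW\setminus\cZ$ be a fixed open set such that $\overline\Omega\setminus\cW$ contains no local minimum. Suppose that, near each gate, $\Omega$ coincides with $\Theta_i(\mathcal C_i)$, where $\mathcal C_i$ is an open cone containing $\{y\neq0:\ y_1\le0,\ q_i(y)\le0\}$. Then
\[
\lambda_{1,\beta}(\Omega)=\e^{-\beta\sH}\sum_{i\in\Imin}\sk_i\T(\mathcal C_i)\big(1+\O(\beta^{-1/2})\big).
\]
\end{corollary}
Here the implied constant may depend on $\Omega$. For a smooth boundary through $z_i$, the cone is a half-space. In the aligned case of~\cite{LPN}, it is $E(0)$ and $\T=2$. Remark~\ref{rem:tilt} shows that $\T>2$ for every other half-space through the origin. It also shows that, for $d=2$, Hessian eigenvalues $(-1,1)$, and a normal tilted by an angle $|\vartheta|<\pi/4$,
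\begin{equation}\label{eq:tilt}
\T=1+\frac1{\cos2\vartheta}.
\end{equation}

\subsection{Optimal metastable states}
Removing a set near a gate increases the local relaxation rate $\Lambda_1$, but it also increases the transmission coefficient $\T$. The next result states that aligned half-spaces realize the best compromise. It is in the spirit of Hersch's upper bound on the fundamental frequency in terms of the harmonic radius~\cite{He}.

\begin{theorem}\label{thm:iso}
Consider an index-one critical point and an open set $D\subset\R^d$ with $\T(D)<+\infty$. Define $\alpha\in(-\infty,+\infty]$ by $\T(E(\alpha))=\T(D)$. Then
\[
\Lambda_1(D)\le\Lambda_1(E(\alpha)),
\]
and equality implies $h_D=h_\alpha$.
\end{theorem}

For the last result, we assume that $z_0$ is the only local minimum in $\cW$, and that the gates are the only critical points on $\partial\cW$. The second condition holds, for instance, if the critical values of $V$ are distinct. Let
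\[
\ell=\min\Big\{\min_j\nu_j^{(0)},\ \min_{z_i\in\cW\setminus\{z_0\}}\Lambda_1^{(i)}(\R^d)\Big\},\qquad
J^\star=\max_{\alpha\in(-\infty,+\infty]^{\Imin}}\frac{\min\big\{\ell,\ \min_{i\in\Imin}\Lambda_1^{(i)}(E(\alpha_i))\big\}}{\sum_{i\in\Imin}\sk_i/\Phi(\sqrt{\kappa_i}\alpha_i)} .
\]
This is the finite-dimensional problem of~\cite[Section~3.3]{BLS}, where it is shown that the maximum is attained.

\begin{theorem}\label{thm:opt}
Under these two conditions, fix $0<c_0<\min_{i\in\Imin}\kappa_i$. Let $\mathfrak S_\beta$ be the class of all non-empty open sets $\Omega\subset\cK$ satisfying~\eqref{ek1}. Then
\[
\sup_{\Omega\in\mathfrak S_\beta}\frac{\lambda_{2,\beta}(\Omega)}{\lambda_{1,\beta}(\Omega)}=J^\star\e^{\beta\sH}\Big(1+\O\big(\sqrt{\log\beta/\beta}\big)\Big).
\]
If $z_0$ is the only local minimum in $\cK$, the same formula holds for the supremum over all non-empty open subsets of $\cK$.
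\end{theorem}
The competitors need not satisfy~\eqref{ek2}, be connected, or contain $z_0$.

\section{Proof of Theorem~\ref{thm:harm}}\label{sec:proofharm}
\subsection{Local coordinates and localization estimates}
Under the change of variables $x=\Theta_{i,\beta}(y)$, with $|y|\le L$, we have
\begin{equation}\label{eq:cov}
\d\mu=Z_i\e^{\beta(\Vs-V(z_i))}\,b_i\,\d m_i,\qquad \beta^{-1}|\nabla_xu|^2\,\d\mu=Z_i\e^{\beta(\Vs-V(z_i))}\,A_i\nabla_yu\cdot\nabla_yu\,\d m_i .
\end{equation}
Here $b_i=|\det D\Theta_i|\,\e^{q_i-\beta(V\circ\Theta_{i,\beta}-V(z_i))}$ and $A_i=b_i(D\Theta_i^\top D\Theta_i)^{-1}$, and $D\Theta_i$ is evaluated at $y/\sqrt\beta$. The exponent in $b_i$ vanishes for a Morse chart. In general, it is $\beta^{-1/2}$ times a cubic form, up to $\O(\beta^{-1}|y|^4)$. A Taylor expansion thus gives, on $\overline B_L$,
\begin{equation}\label{eq:taylor}
|b_i-1|+|A_i-\mathrm{Id}|\le\min\big\{\tfrac12,\,C\beta^{-1/2}\jy^p\big\},\qquad A_i=\mathrm{Id}+\beta^{-1/2}A_{i,1}+\O(\beta^{-1}\jy^{2p}),
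\end{equation}
where the symmetric matrix $A_{i,1}(y)$ is an odd polynomial of degree at most $p$.

Let $\varrho(x)=\sqrt\beta\min_{0\le i<N}|x-z_i|$.

\begin{lemma}\label{lem:agmon}
Let $u$ be a normalized eigenfunction on an open set $\Omega\subset\cK$, and let $f$ be a normalized eigenfunction of a local problem on an open set $D\subset\R^d$. If their eigenvalues are at most $\bar\lambda$, then
\[
\int\e^{c\varrho^2}\big(u^2+\beta^{-1}|\nabla u|^2\big)\,\d\mu\le C,\qquad \int\e^{c|y|^2}\big(f^2+|\nabla f|^2\big)\,\d m\le C .
\]
\end{lemma}
\begin{proof}
For $v\in H_0^1(\Omega)$, set $\phi=v\sqrt{\d\mu/\d x}$. An integration by parts gives
\begin{equation}\label{eq:witten}
\cE(v)=\frac1\beta\int|\nabla\phi|^2\,\d x+\int\Big(\frac\beta4|\nabla V|^2-\frac12\Delta V\Big)\phi^2\,\d x .
\end{equation}
Since $V$ is Morse, the bracket is at least $8a^2\varrho^2-C$ on $\cK$, for some $a>0$. Let $\lambda$ be the eigenvalue of $u$, and let $\eta=\e^{a\varrho^2}$. Testing the eigenvalue equation against $\eta^2u$, we get
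\[
\int(8a^2\varrho^2-C)\eta^2u^2\,\d\mu\le\cE(\eta u)=\int\big(\lambda\eta^2+\beta^{-1}|\nabla\eta|^2\big)u^2\,\d\mu\le\int(\bar\lambda+4a^2\varrho^2)\eta^2u^2\,\d\mu .
\]
Thus $\int(4a^2\varrho^2-C-\bar\lambda)\eta^2u^2\,\d\mu\le0$. Separating the region where $\varrho$ is bounded by a large constant gives $\int(1+\varrho^2)\eta^2u^2\,\d\mu\le C$. Then $\cE(\eta u)\le C$, and the first estimate follows. For the second, replace $(V,\beta,\varrho)$ by $(q,1,|y|)$, take $\eta=\e^{a\min(|y|,n)^2}$, and let $n\to\infty$.
\end{proof}

\subsection{Conclusion of the proof}
Set $e=\beta^{-1/2}+\e^{-cS^2}$ with $c$ small. We may assume that $e$ is small, since the claim is otherwise trivial. By~\eqref{eq:fullspec} and monotonicity, there is an integer $\bar k$, independent of the models, such that $\lambda^{\mathrm H}_{\bar k}\ge\bar\lambda$. First let $k\le\bar k$.

Define $\Pi:H_0^1(\Omega)\to\bigoplus_iX(D_i)$ by
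\[
(\Pi u)_i=Z_i^{1/2}\e^{\beta(\Vs-V(z_i))/2}\,\zeta(\cdot/S)\;u\circ\Theta_{i,\beta}.
\]
Suppose that $\lambda_{k,\beta}(\Omega)\le\bar\lambda$, and let $u_1,\dots,u_k$ be the first orthonormal eigenfunctions. Their Gram matrix and their energy matrix differ by $\O(e)$ from those of $\Pi u_1,\dots,\Pi u_k$. Indeed, by Lemma~\ref{lem:agmon} and~\eqref{eq:chart}, the complement of the sets $\Theta_{i,\beta}(B_{S/2})$ contributes $\O(\e^{-cS^2})$ to all the entries. On these sets, \eqref{eq:cov}, \eqref{eq:taylor} and Lemma~\ref{lem:agmon} bound the differences by $C\beta^{-1/2}$. The min-max principle gives $\lambda_k^{\mathrm H}\le\lambda_{k,\beta}(\Omega)+Ce$.

Conversely, suppose that $\lambda_k^{\mathrm H}\le\bar\lambda$. We send an eigenfunction $f$ on $D_i$ to
\[
Z_i^{-1/2}\e^{-\beta(\Vs-V(z_i))/2}\,\big(\zeta(\cdot/S)f\big)\circ\Theta_{i,\beta}^{-1}\in H_0^1(\Omega).
\]
The same comparison, based on the second estimate of Lemma~\ref{lem:agmon}, gives $\lambda_{k,\beta}(\Omega)\le\lambda_k^{\mathrm H}+Ce$. These two implications prove the theorem for $k\le\bar k$. For $k>\bar k$, we have $\lambda_k^{\mathrm H}\ge\bar\lambda$ and $\lambda_{k,\beta}(\Omega)\ge\lambda_{\bar k,\beta}(\Omega)\ge\bar\lambda-Ce$. \qed

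\medskip
We record a consequence for later use.

\begin{lemma}\label{lem:notrap}
Let $c',r'>0$. There is $c>0$ such that, for large $\beta$ and every open $\Omega\subset\cK$, the following holds. If $\lambda_{1,\beta}(\Omega\cap B(z_i,r'))\ge c'$ for each local minimum $z_i$, then $\lambda_{1,\beta}(\Omega)\ge c$.
\end{lemma}
\begin{proof}
Take models $D_i$ of radius $\log\beta$. At a local minimum, $D_i$ is also a model of $\Omega\cap B(z_i,r')$, so Theorem~\ref{thm:harm} gives $\Lambda_1^{(i)}(D_i)\ge c'/2$. At the other critical points, $\Lambda_1^{(i)}(D_i)\ge\Lambda_1^{(i)}(\R^d)>0$. We conclude by applying Theorem~\ref{thm:harm} to $\Omega$.
\end{proof}

\section{Proof of Theorem~\ref{thm:ek}}\label{sec:proofek}
We first show that the energy of $h_{D_i}$ is concentrated at distance $\O(R)$ from the origin. We then prove a coercivity estimate for functions with zero mean in the well. Finally, we glue the $h_{D_i}$ into a quasimode and show that it almost minimizes the Rayleigh quotient.

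\subsection{Local energy estimates}
Fix a gate. For $s\in\R$, let $\chi_s=\theta(q-M\log\jy-s)$. Where $\chi_s\ne1$, we have $\e^{-q}\le C\e^{-s}\jy^{-M}$. Moreover $|\nabla\chi_s|\le C\jy$. Since $M=d+9$, it follows that
\begin{equation}\label{eq:chis}
\int\jy^6\big((1-\chi_s)^2+|\nabla\chi_s|^2\big)\,\d m\le C\e^{-s}.
\end{equation}
Hence the function $\chi_*=h_0\chi_{-2M}$, which is supported in $\Gamma$, belongs to $h_\infty+X$ and satisfies
\begin{equation}\label{eq:chistar}
\int\jy^6\big((\chi_*-\1_{y_1<0})^2+|\nabla\chi_*|^2\big)\,\d m<+\infty .
\end{equation}

\begin{lemma}\label{lem:moment}
Let $R\ge1$, and let $D$ be an open set containing $\Gamma\setminus B_{2R}$. Then $\T(D)\le C\e^{CR^2}$, and
\[
\int\big(1+(|y|-2R)_+\big)^6\big(|\nabla h_D|^2+(h_D-\1_{y_1<0})^2\big)\,\d m\le C\,\T(D).
\]
The constants depend only on $q$.
\end{lemma}
\begin{proof}
The function $(1-\zeta(\cdot/4R))\chi_*$ is admissible for $D$, which gives the first bound.

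Let $v=h_D-\chi_*\in X$. By~\eqref{eq:poincare} and $\T(D)\ge1$, we have $\|v\|_m+\|\nabla v\|_m\le C\sqrt{\T(D)}$. Let $\eta$ be a bounded Lipschitz function vanishing on $B_{2R}$. The support of $\eta\chi_*$ lies in $D$, so $\eta^2v\in X(D)$. By~\eqref{eq:harmonic},
\begin{align*}
\|\nabla(\eta v)\|_m^2-\|v\nabla\eta\|_m^2&=\int\nabla v\cdot\nabla(\eta^2v)\,\d m=-\int\nabla\chi_*\cdot\nabla(\eta^2v)\,\d m\\
&\le\|\eta\nabla\chi_*\|_m\big(\|\nabla(\eta v)\|_m+\|v\nabla\eta\|_m\big).
\end{align*}
Therefore $\|\nabla(\eta v)\|_m\le\|\eta\nabla\chi_*\|_m+\|v\nabla\eta\|_m$. Together with~\eqref{eq:poincare}, this gives
\[
\|\eta v\|_m+\|\eta\nabla v\|_m\le C\big(\|\eta\nabla\chi_*\|_m+\|v\nabla\eta\|_m\big).
\]
Let $\sigma=\min\{(|y|-2R)_+,n\}$, and apply this to $\eta=\sigma^j$ for $j=1,2,3$ in turn. Since $|\nabla\sigma^j|\le j\sigma^{j-1}$, we obtain from~\eqref{eq:chistar} that $\|\sigma^jv\|_m+\|\sigma^j\nabla v\|_m\le C\sqrt{\T(D)}$, uniformly in $n$. It remains to let $n\to\infty$ and to use~\eqref{eq:chistar} again.
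\end{proof}

\subsection{Coercivity estimates}
Let $\mathcal U_n=\bigcup_{i\in\Imin}B(z_i,2nr)$ for $n=1,2,3$. Since $r$ is small, $V>\Vs-c_1$ on $\mathcal U_3$.

\begin{lemma}\label{lem:coercive}
Under~\eqref{ek1}, every $v\in H_0^1(\Omega)$ satisfies
\begin{equation}\label{eq:co1}
\|v\|^2\le C\cE(v)+C\beta^{1+d/2}\e^{\beta\sH}\int_{\cW'}v^2\,\d x,\qquad \|v-\bar v\|_{H^1(\cW')}^2\le C\beta^{1-d/2}\e^{-\beta c_1}\cE(v),
\end{equation}
where the mean $\bar v$ over $\cW'$ and the norm of $H^1(\cW')$ refer to the Lebesgue measure. If $\bar v=0$, then
\begin{equation}\label{eq:co2}
\|v\|^2\le C\beta^2\e^{\beta(\sH-c_1)}\cE(v),\qquad \int_{\mathcal U_1}v^2\,\d\mu\le C\cE(v).
\end{equation}
\end{lemma}
\begin{proof}
Let $\widetilde\Omega=\Omega\setminus(\cW\cap\{V\le\Vs-2c_1\})$. This open set avoids a fixed neighborhood of the minima in $\cW$, and coincides with $\Omega\setminus\overline\cW$ near the other minima. By Lemma~\ref{lem:notrap}, $\lambda_{1,\beta}(\widetilde\Omega)\ge c$. Hence, for Lipschitz $\eta$ with values in $[0,1]$ which vanishes near $\cW\cap\{V\le\Vs-2c_1\}$,
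\begin{equation}\label{eq:co3}
c\|\eta v\|^2\le\cE(\eta v)\le2\cE(v)+\frac2\beta\int|\nabla\eta|^2v^2\,\d\mu .
\end{equation}
Take $\eta=1$ outside $\cW'$ and $\eta=(1+\beta(V-\Vs+c_1))_+$ in $\cW'$. We get
\begin{equation}\label{eq:co4}
\int_{\R^d\setminus\cW'}v^2\,\d\mu\le C\cE(v)+C\beta^{1+d/2}\e^{\beta c_1}\int_{\cW'}v^2\,\d x .
\end{equation}
On $\cW'$, the density of $\mu$ lies between $\beta^{d/2}\e^{\beta c_1}$ and $\beta^{d/2}\e^{\beta\sH}$. The upper bound and~\eqref{eq:co4} give the first part of~\eqref{eq:co1}. The lower bound and the Poincar\'e--Wirtinger inequality on $\cW'$ give the second.

Now let $\bar v=0$. The first part of~\eqref{eq:co2} follows from~\eqref{eq:co1}. By~\eqref{eq:co4} and~\eqref{eq:co1}, we also have $\int_{\mathcal U_3}v^2\,\d\mu\le C\beta^2\cE(v)$. Finally, \eqref{eq:co3} with fixed cutoff functions gives
\[
\int_{\mathcal U_n}v^2\,\d\mu\le C\cE(v)+\frac C\beta\int_{\mathcal U_{n+1}}v^2\,\d\mu,\qquad n=1,2.
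\]
These two inequalities remove the factor $\beta^2$.
\end{proof}

\subsection{Construction of the quasimode}
We now work under the hypotheses of Theorem~\ref{thm:ek}. Sums over $i$ run over $\Imin$, and we set $\T_{\mathrm{tot}}=\sum_i\T_i$. Note that $\beta^{-1/2}\le\varepsilon\le1$.

Let us check that Lemma~\ref{lem:moment} applies. Let $y\in\Gamma_i$ with $2R\le|y|\le L$, and let $x=\Theta_{i,\beta}(y)$. By~\eqref{eq:chart}, we have $\rho(x)>R$ and
\[
\beta(V(x)-\Vs)\le M\log(4\rho(x))-2M+1<M\log\rho(x).
\]
Thus $x\in\cQ$, and~\eqref{eq:side} gives $x\in\cG_{\beta,R}\subset\Omega$. It follows that $\Gamma_i\setminus B_{2R}\subset D_i$.

Write $h^{(i)}=h_{D_i}$. Recall that $R\le L/16\le r\sqrt\beta$, that $r$ is small, and that $L^{-6}\le C/\beta$. Lemma~\ref{lem:moment} then yields
\begin{equation}\label{eq:mom}
\T_i\le C\e^{\beta c_1/2},\qquad \|\jy^p\nabla h^{(i)}\|_{m_i}^2\le CR^{2p}\T_i,\qquad \int_{|y|\ge L/4}\big(|\nabla h^{(i)}|^2+(h^{(i)}-\1_{y_1<0})^2\big)\d m_i\le\frac{C\T_i}\beta .
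\end{equation}

We identify functions of $y\in B_L$ with functions of $x=\Theta_{i,\beta}(y)$. Let $\zeta_i=\zeta(y/L)$, extended by zero, and define
\[
\chi=\theta\big(\beta(V-\Vs)-M\log\rho\big)\1_{\cO},\qquad \psi=\sum_i\zeta_ih^{(i)}+\Big(1-\sum_i\zeta_i\Big)\chi .
\]
On the support of $1-\sum_i\zeta_i$ we have $\rho\ge L/4>R$. By~\eqref{eq:cone}, the last term of $\psi$ is therefore Lipschitz, with compact support in $\cG_{\beta,R}$. The other terms belong to $H_0^1(\Omega)$ because $h^{(i)}$ is admissible for $D_i$. Hence $\psi\in H_0^1(\Omega)$. Moreover $\1_{\cW'}\le\psi\le1$.

\begin{proposition}\label{prop:qm}
Let $Z_\cW=(2\pi)^{d/2}\sum_{z\in\mathrm{Argmin}_\cW V}(\det\nabla^2V(z))^{-1/2}$. Then
\begin{align}
\|\psi\|^2&=Z_\cW\,\e^{\beta\sH}\big(1+\O(\beta^{-1})\big),\label{eq:qm1}\\
\cE(\psi)&=\sum_iZ_i\T_i\Big(1+\O\big(\varepsilon\sqrt{1-1/\T_i}+\varepsilon^2\big)\Big),\label{eq:qm2}\\
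|\cE(\psi,v)|&\le C\varepsilon\sqrt{\T_{\mathrm{tot}}\,\cE(v)}\qquad\text{for all }v\in H_0^1(\Omega)\text{ with }\bar v=0.\label{eq:qm3}
\end{align}
\end{proposition}
\begin{proof}
\emph{Step 1: the norm.} The function $\psi$ vanishes outside $\cO\cup\mathcal U_1$. By~\eqref{eq:above}, $V\ge\Vs-c_1$ on $(\cO\cup\mathcal U_1)\setminus\cW'$. So~\eqref{eq:qm1} follows from Laplace's method on $\cW'$.

\emph{Step 2: the energy away from the gates.} Let $\mathcal F=\R^d\setminus\bigcup_i\Theta_{i,\beta}(B_{L/4})$. We claim that
\begin{equation}\label{eq:tail}
\frac1\beta\int_{\mathcal F}|\nabla\psi|^2\,\d\mu\le\frac{C\,\T_{\mathrm{tot}}}\beta .
\end{equation}
We have $\nabla\psi=\sum_i\zeta_i\nabla h^{(i)}+(1-\sum_i\zeta_i)\nabla\chi+\sum_i(h^{(i)}-\chi)\nabla\zeta_i$. The first sum is controlled by~\eqref{eq:mom}.

For the second term, the bound $|\nabla V|\le C\dist(\cdot,\cZ)$ on $\cK$ gives $\beta^{-1/2}|\nabla\chi|\le C\rho$ on $\{\rho\ge L/4\}$. On the support of $\nabla\chi$ in this region, $\e^{-\beta(V-\Vs)}\le C\rho^{-M}$. The contribution of this term is therefore at most $C\int_{|y|\ge L/4}|y|^{2-M}\d y\le CL^{-7}$.

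The last sum is supported where $L/2\le|y|\le L$. If $\beta(V-\Vs)\le M\log\rho-2$ at such a point, then $\chi=\1_{y_1<0}$ by~\eqref{eq:side}. Otherwise, $\e^{-q_i}\le C|y|^{-M}$ by~\eqref{eq:chart}. Thus the integral of $(\chi-\1_{y_1<0})^2$ against $m_i$ over this annulus is at most $CL^{-9}$. Together with~\eqref{eq:mom}, this proves~\eqref{eq:tail}.

\emph{Step 3: the energy near a gate.} On $B_{L/4}$ we have $\psi=h^{(i)}$. By~\eqref{eq:taylor} and~\eqref{eq:mom},
\[
\int_{B_{L/4}}A_i\nabla h^{(i)}\cdot\nabla h^{(i)}\,\d m_i=\T_i+\beta^{-1/2}\int_{B_{L/4}}A_{i,1}\nabla h^{(i)}\cdot\nabla h^{(i)}\,\d m_i+\O(\varepsilon^2\T_i).
\]
The integral on the right vanishes when $h^{(i)}$ is replaced by $h_\infty$, since $A_{i,1}$ is odd while $\nabla h_\infty$ and $m_i$ are even. It is therefore equal to
\[
\int_{B_{L/4}}A_{i,1}\nabla(h^{(i)}-h_\infty)\cdot\nabla(h^{(i)}+h_\infty)\,\d m_i=\O\big(\sqrt{\T_i-1}\;R^p\sqrt{\T_i}\big),
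\]
by~\eqref{eq:Tbasic} and~\eqref{eq:mom}. With~\eqref{eq:cov} and~\eqref{eq:tail}, this gives~\eqref{eq:qm2}.

\emph{Step 4: the residual.} Let $v^{(i)}=\zeta(2y/L)\,v$ in the $i$-th chart, extended by zero, and let $\tilde v=v-\sum_iv^{(i)}$. The second part of~\eqref{eq:co2} gives $\cE(v^{(i)})+\cE(\tilde v)\le C\cE(v)$. Since $\tilde v$ is supported in $\mathcal F$, \eqref{eq:tail} gives
\[
|\cE(\psi,\tilde v)|\le C\beta^{-1/2}\sqrt{\T_{\mathrm{tot}}\,\cE(v)} .
\]
On the support of $v^{(i)}$ we have $\psi=h^{(i)}$, and $v^{(i)}\in X(D_i)$. By~\eqref{eq:harmonic}, \eqref{eq:taylor} and~\eqref{eq:mom},
\[
|\cE(\psi,v^{(i)})|=Z_i\Big|\int(A_i-\mathrm{Id})\nabla h^{(i)}\cdot\nabla v^{(i)}\,\d m_i\Big|\le C\varepsilon\sqrt{\T_i\,\cE(v)} .
\]
Summing these bounds proves~\eqref{eq:qm3}.
\end{proof}

\subsection{Conclusion of the proof}
The upper bound is $\lambda_{1,\beta}(\Omega)\le\cE(\psi)/\|\psi\|^2$. For the lower bound, write any $u\in H_0^1(\Omega)$ as $u=\bar u\psi+v$. Then $\bar v=0$, because $\psi=1$ on $\cW'$. By~\eqref{eq:qm3}, \eqref{eq:co2} and Young's inequality,
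\[
\cE(u)\ge\bar u^2\big(\cE(\psi)-C\varepsilon^2\T_{\mathrm{tot}}\big)+\frac12\cE(v),\qquad \|u\|^2\le(1+\beta^{-1})\bar u^2\|\psi\|^2+C\beta^3\e^{\beta(\sH-c_1)}\cE(v).
\]
It follows that
\[
\lambda_{1,\beta}(\Omega)\ge\min\Big\{\frac{\cE(\psi)-C\varepsilon^2\T_{\mathrm{tot}}}{(1+\beta^{-1})\|\psi\|^2},\ c\beta^{-3}\e^{-\beta(\sH-c_1)}\Big\}.
\]
By~\eqref{eq:mom} and Proposition~\ref{prop:qm}, the first entry is at most $C\e^{-\beta(\sH-c_1/2)}$, so it is the smaller one for large $\beta$. Since $Z_i/Z_\cW=\sk_i$, formula~\eqref{eq:ek} now follows from~\eqref{eq:qm1} and~\eqref{eq:qm2}. \qed

\subsection{Proofs of the corollaries}\label{subsec:cor}
\begin{proof}[Proof of Corollary~\ref{cor:bls}]
We use affine charts. Let $S=\min\{\sqrt\beta\delta,L\}$ and $\alpha_i^\pm=\alpha^{(i)}\pm\sqrt\beta\gamma$, so that $S^2/\log\beta\to\infty$. By~\eqref{eq:blsflat}, there are models of radius $S$ lying between $E(\alpha_i^-)$ and $E(\alpha_i^+)$. The eigenvalues of $E(\alpha)$ are locally Lipschitz in $\alpha\in\R$, since those of the one-dimensional problem are analytic~\cite[Section~4.2]{BLS}. The first claim thus follows from Theorem~\ref{thm:harm}.

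\emph{Verification of the assumptions.} We enlarge $\cK$ if needed so that it contains a neighborhood of $\overline\cW$. The models at any new critical point are empty. At each original local minimum $z_i\neq z_0$, we have $\Lambda_1^{(i)}(E(\alpha^{(i)}+1))>0$. Hence Theorem~\ref{thm:harm}, applied to $\Omega_\beta\setminus\overline\cW$, gives~\eqref{ek1}.

The hypotheses of~\cite{BLS} persist when $\delta$ is multiplied by a small constant~\cite[Section~5.1]{BLS}, so we assume $\delta<r_0$. We claim that, for fixed $K$ and large $\beta$,
\begin{equation}\label{eq:claim}
\{x\in\cO:\ \dist(x,\cZ)\ge\delta,\quad\beta(V(x)-\Vs)\le K\log\beta\}\subset\Omega_\beta .
\end{equation}
Such a point $x$ belongs to $\cQ$, and we show that it is interior to $\overline\cA$. Near a gate, this holds because $t_i(x)\le-c|x-z_i|$ by~\eqref{eq:cone}, while $\partial\overline\cA$ is the stable manifold of $z_i$, tangent to $\{t_i=0\}$. Away from the gates, it holds because $\dist(x,\cW)\to0$ by~\eqref{eq:above}, and $\overline\cW\setminus\cZ$ is interior to $\overline\cA$. By~\eqref{eq:blswell} and~\eqref{eq:blsflat}, $\Omega_\beta$ is then dense in a neighborhood of $x$. A smooth domain is the interior of its closure, which proves~\eqref{eq:claim}.

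In $B(z_i,\delta)$, the points of $\cG_{\beta,R}$ satisfy $\sqrt\beta\,t_i\le-cR$. By~\eqref{eq:blsflat} and~\eqref{eq:claim}, Assumption~\eqref{ek2} thus holds for a fixed large $R$. It remains to estimate $\T_i$ for the canonical models.

\emph{Upper bound on $\T_i$.} Let $\alpha=\alpha_i^-$ if $\alpha^{(i)}$ is finite, and $\alpha=2\sqrt{\log\beta/\kappa_i}$ otherwise. Let $s=2\log\beta$, and consider $y\in\overline B_L$ with $h_\alpha(y)\chi_s(y)\ne0$. If $|y|<\sqrt\beta\delta$, then $y\in D_i$ by~\eqref{eq:blsflat}. Otherwise, $\beta(V-\Vs)=\O(\log\beta)$ or is negative at $\Theta_{i,\beta}(y)$, so this point is in $\cQ$. By~\eqref{eq:side}, $|y_1|\ge c|y|>|\alpha|$, which forces $y_1<0$, and $y\in D_i$ by~\eqref{eq:claim}. Hence $h_\alpha\chi_s$ is admissible for $D_i$, and~\eqref{eq:chis} gives
\[
\T_i\le1/\Phi(\sqrt{\kappa_i}\alpha)+C\beta^{-1}.
\]
If $\alpha^{(i)}=+\infty$, we obtain $1\le\T_i\le1+C\beta^{-1}$, and the remainder in~\eqref{eq:ek} is $\O(\beta^{-1})$.

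\emph{Lower bound on $\T_i$.} Let $\alpha^{(i)}$ be finite. For almost every $y'$ with $|y'|<S/2$, the function $h^{(i)}(\cdot,y')$ tends to $1$ at $-\infty$ and vanishes at $\alpha_i^+$. The Cauchy--Schwarz inequality gives $\int|\partial_1h^{(i)}|^2w\,\d t\ge1/\Phi(\sqrt{\kappa_i}\alpha_i^+)$. Integrating in $y'$, we get $\T_i\ge(1-C\e^{-cS^2})/\Phi(\sqrt{\kappa_i}\alpha_i^+)$. Thus $\T_i=1/\Phi(\sqrt{\kappa_i}\alpha^{(i)})+\O(\sqrt\beta\gamma+\beta^{-1})$, and Theorem~\ref{thm:ek} concludes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:flat}]
Apply the Morse lemma to the restrictions of $V$ to the hyperplanes $\{t_i=\tau\}$, with $\tau$ as a parameter. It gives $V=\overline V_i(t_i)+\frac12\sum_{j\ge2}\nu_j^{(i)}\xi_j^2$, where $\xi_j=(x-z_i)\cdot v_j^{(i)}+\O(|x-z_i|^2)$. We complete these coordinates with $\xi_1=\varphi_i(t_i)$, where
\[
\varphi_i(\tau)=\mathrm{sgn}(\tau)\sqrt{2(\Vs-\overline V_i(\tau))/\kappa_i}=\tau+\O(\tau^2)
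\]
is smooth. This defines a Morse chart in which $E(\sqrt\beta\varphi_i(\tau_i))$ is a model of radius $L=r\sqrt\beta$. On $\Gamma_i\setminus B_L$ we have $y_1\le-cL$, so this model contains $\Gamma_i\setminus B_L$ if $\tau_0$ is small. By~\eqref{eq:cone}, Assumption~\eqref{ek2} holds with $R=R_0+C\sqrt\beta\max_j(\tau_j)_-$, which is at most $L/16$ if $\tau_0$ is small. We conclude by Theorem~\ref{thm:ek} with $p=1$, and by~\eqref{eq:Tbasic}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:cone}]
Lemma~\ref{lem:notrap} gives~\eqref{ek1}. By compactness of the sphere, $\mathcal C_i$ contains $\{y\ne0:\ y_1\le0,\ q_i(y)\le a|y|^2\}$ for some $a>0$. For small $r$ and large $\beta$, it is thus a model of radius $L$ containing $\Gamma_i\setminus B_L$. For the same reason, if $R$ is a large constant, $\Omega$ contains the part of $\cG_{\beta,R}$ lying in a small fixed neighborhood of $\cZ$. By~\eqref{eq:above}, the rest of $\cG_{\beta,R}$ is at distance $o(1)$ from a compact subset of $\overline\cW\setminus\cZ\subset\Omega$. So~\eqref{ek2} holds, and Theorem~\ref{thm:ek} applies.
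\end{proof}

\begin{remark}[Tilted half-spaces]\label{rem:tilt}\normalfont
Let $D=\{y\cdot n<0\}$, with $|n|=1$ and $\T(D)<+\infty$. The function $\frac12(1+h_D(y)-h_D(-y))$ is admissible for $\R^d$ and has energy $\T(D)/2$. Hence $\T(D)\ge2$. In case of equality this function is $h_\infty$, so $h_\infty=1/2$ on $\partial D$, and $D=E(0)$.

Now let $d=2$, $q=(y_2^2-y_1^2)/2$ and $n=(\cos\vartheta,\sin\vartheta)$ with $|\vartheta|<\pi/4$. Then $\d m=\e^{-q}\d y$. Conjugation by $\e^{-q/2}$ turns the local operator into $-\Delta+|y|^2/4$, which commutes with the reflection $\sigma$ across $\partial D$. Moreover, $\e^{-q/2}h_\infty$ and its gradient have Gaussian decay outside $D$. The method of images therefore gives $h_D=h_\infty-\e^{(q-q\circ\sigma)/2}\,h_\infty\circ\sigma$ in $D$. By~\eqref{eq:Tbasic} and Green's formula,
\begin{align*}
\T(D)-1&=-\int_{\partial D}h_\infty\,\partial_nh_D\,\e^{-q}\\
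&=\int_\R\big[2\cos\vartheta\,\Phi'(s\sin\vartheta)+s\sin2\vartheta\,\Phi(s\sin\vartheta)\big]\Phi(s\sin\vartheta)\,\e^{-s^2\cos(2\vartheta)/2}\,\d s .
\end{align*}
The first term contributes $1$, because $\Phi-\frac12$ is odd. After an integration by parts, the second contributes $\tan\vartheta\tan2\vartheta$. Their sum is $1/\cos2\vartheta$, which proves~\eqref{eq:tilt}.
\end{remark}

\section{Proofs of Theorems~\ref{thm:iso} and~\ref{thm:opt}}\label{sec:proofopt}
\subsection{The isoperimetric inequality}
Write $h=h_D$ and $\T=\T(D)$. If $\alpha=+\infty$, then $h=h_\infty$ by~\eqref{eq:Tbasic}. Since $h_\infty$ is smooth and positive, admissibility implies $C_{\mathrm c}^\infty(\R^d)\subset H_0^1(D)$. Thus $X(D)=X$, and the claim holds. We now assume that $\alpha$ is finite, and regard $h_\alpha$ as a function of $t=y_1$.

\paragraph{Step 1: a one-dimensional comparison.}
Define
\[
U(t)=\|h(t,\cdot)\|_{L^2(\sg)},\qquad e(t)=\int|\nabla h(t,\cdot)|^2\,\d\sg,\qquad P=wUU'.
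\]
The function $U$ is locally in $H^1$. It satisfies $0\le U\le1$, $U(-\infty)=1$ and $U'^2\le e$. Moreover $\int we\,\d t=\T$.

For $\eta\in C_{\mathrm c}^\infty(\R)$, the function $\eta(t)h$ belongs to $X(D)$. Equation~\eqref{eq:harmonic} then reads $\int(\eta we+\eta'P)\,\d t=0$, so that $P'=we$. Near $+\infty$, both $wU^2$ and $we$ are integrable, hence so is $P$. It follows that $P(+\infty)=0$, that $P\le0$, and that $P(-\infty)=-\T$.

In particular, $U$ is non-increasing. On the interval $\{U>0\}$ we have $wU'=P/U$, and
\[
(wU')'=\frac{w(e-U'^2)}U\ge0 .
\]
Hence $wU'\ge-\T$. On $(-\infty,\alpha)$ we have $wh_\alpha'=-\T$, so $U'\ge h_\alpha'$, and integration from $-\infty$ gives $U\ge h_\alpha>0$. Since $h_\alpha'<0$, we obtain $U'/U\ge h_\alpha'/U\ge h_\alpha'/h_\alpha$. Therefore
\begin{equation}\label{eq:mono}
U/h_\alpha\quad\text{is non-decreasing on }(-\infty,\alpha).
\end{equation}

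\paragraph{Step 2: the trial function.}
Let $\Lambda=\Lambda_1(E(\alpha))$. By separation of variables, the corresponding eigenfunction $\phi>0$ depends only on $t$. It solves $-(w\phi')'=\Lambda w\phi$, with $\phi(\alpha)=0$ and $\phi'(\alpha)<0$. The quotient $f=\phi/h_\alpha$ is thus smooth and positive on $(-\infty,\alpha]$. Since $wh_\alpha^2f'=w(\phi'h_\alpha-\phi h_\alpha')$ vanishes at $\alpha$,
\begin{equation}\label{eq:f}
(wh_\alpha^2f')(t)=\Lambda\int_t^\alpha wh_\alpha^2f .
\end{equation}
Hence $f'\ge0$ and $f'(\alpha)=0$. We extend $f$ by the constant $f(\alpha)$ for $t>\alpha$.

The functions $f_n=(1-\theta(\cdot+n))f$ are bounded and Lipschitz, and they vanish near $-\infty$. So $f_nh$ and $f_n^2h$ belong to $X(D)$, and~\eqref{eq:harmonic} gives
\[
\|\nabla(f_nh)\|_m^2=\int\nabla h\cdot\nabla(f_n^2h)\,\d m+\int f_n'^2h^2\,\d m=\int_\R f_n'^2U^2w .
\]
Near $-\infty$, both $f$ and $f'$ belong to $L^2(w\,\d t)$. Letting $n\to\infty$, we obtain
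\begin{equation}\label{eq:ray}
\Lambda_1(D)\int_\R f^2U^2w\le\int_{-\infty}^\alpha f'^2U^2w .
\end{equation}

\paragraph{Step 3: conclusion.}
By~\eqref{eq:f}, \eqref{eq:mono} and $f'\ge0$, we have on $(-\infty,\alpha)$
\[
-(wU^2f')'=\Lambda wU^2f-\big((U/h_\alpha)^2\big)'\,wh_\alpha^2f'\le\Lambda wU^2f .
\]
Multiply by $f$ and integrate over $(b,\alpha)$. The boundary term at $\alpha$ vanishes, so
\[
\int_b^\alpha f'^2U^2w\le\Lambda\int_b^\alpha f^2U^2w-(wU^2ff')(b)\le\Lambda\int_b^\alpha f^2U^2w .
\]
Letting $b\to-\infty$ and using~\eqref{eq:ray}, we find
\[
\Lambda_1(D)\int_\R f^2U^2w\le\Lambda\int_{-\infty}^\alpha f^2U^2w .
\]
This proves $\Lambda_1(D)\le\Lambda$. In case of equality, $U$ vanishes on $(\alpha,+\infty)$. Then $h$ is admissible for $E(\alpha)$ and has energy $\T(E(\alpha))$, so $h=h_\alpha$ by uniqueness of the minimizer. \qed

\subsection{The optimal separation of timescales}
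We use Morse charts, so that $p=1$.

\paragraph{Step 1: lower bound.}
Let $(\alpha_i)$ attain the maximum defining $J^\star$, and set
\[
\Omega^\star_\beta=\cN\setminus\bigcup_{i\in\Imin}\Theta_{i,\beta}\big(\overline B_L\setminus E(\alpha_i)\big).
\]
At a gate, $E(\alpha_i)$ is a model of radius $L$ containing $\Gamma_i\setminus B_L$. At the other critical points, a model of radius $\log\beta$ is given by $\R^d$ if the point is in $\cW$, and by the empty set otherwise.

Theorem~\ref{thm:harm} gives $\lambda_{1,\beta}(\Omega_\beta^\star\setminus\overline\cW)\ge\min_i\kappa_i-o(1)$, so $\Omega_\beta^\star\in\mathfrak S_\beta$. By~\eqref{eq:side}, Assumption~\eqref{ek2} holds with a fixed $R$. Theorems~\ref{thm:harm} and~\ref{thm:ek} then give
\[
\lambda_{2,\beta}(\Omega_\beta^\star)/\lambda_{1,\beta}(\Omega_\beta^\star)=J^\star\e^{\beta\sH}\big(1+\O(\beta^{-1/2})\big).
\]

For the upper bound, it suffices to consider $\Omega\in\mathfrak S_\beta$ whose eigenvalues $\lambda_k=\lambda_{k,\beta}(\Omega)$ satisfy $\lambda_2/\lambda_1\ge\frac12J^\star\e^{\beta\sH}$. Let $u$ be a first eigenfunction with $\|u\|=1$.

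\paragraph{Step 2: the first eigenvalue is exponentially small.}
We use the argument of~\cite{PPW}. Let $f=x_1-\int x_1u^2\,\d\mu$ and $\phi=u\sqrt{\d\mu/\d x}$. The function $fu$ is orthogonal to $u$, and $\cE(fu)=\lambda_1\|fu\|^2+\beta^{-1}$. Moreover,
\[
1=-2\int f\phi\,\partial_1\phi\,\d x\le2\|fu\|\,\|\nabla\phi\|_{L^2(\d x)}.
\]
By~\eqref{eq:witten}, it follows that
\[
\lambda_2-\lambda_1\le\frac1{\beta\|fu\|^2}\le\frac4\beta\int|\nabla\phi|^2\,\d x\le4\lambda_1+C .
\]
Together with the lower bound on $\lambda_2/\lambda_1$, this gives $\lambda_1\le C\e^{-\beta\sH}$.

\paragraph{Step 3: the critical points inside the well.}
We apply~\eqref{eq:co1} to $u$. Since $\cE(u)\le C\e^{-\beta\sH}$,
\[
\int_{\cW'}u^2\,\d x\ge c\beta^{-1-d/2}\e^{-\beta\sH},\qquad \|u-\bar u\|_{H^1(\cW')}^2\le C\beta^{1-d/2}\e^{-\beta(\sH+c_1)}.
\]
Hence $g=u/\bar u\in H_0^1(\Omega)$ satisfies $\|g-1\|_{H^1(\cW')}^2\le C\beta^2\e^{-\beta c_1}$.

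Let $S=K\sqrt{\log\beta}$, with $K$ a large constant. Let $z_i\in\cW$, let $D_i$ be a model of $\Omega$ of radius $S$, and let $f_1,f_2$ be the first two eigenfunctions of the local problem on $\R^d$. The functions $\zeta(\cdot/S)f_k\;g\circ\Theta_{i,\beta}$ belong to $X(D_i)$, and they differ from $f_k$ by $\O(\beta^{-1/2})$ in $X$. Indeed, the cutoff costs $\O(\e^{-cS^2})$ by Lemma~\ref{lem:agmon}. Multiplication by $g\circ\Theta_{i,\beta}$ costs an exponentially small amount, because $\Theta_{i,\beta}(B_S)\subset\cW'$ and because $f_k$, $\nabla f_k$ and $\e^{-q_i}$ are bounded by powers of $\beta$ on $B_S$. By the min-max principle,
\begin{equation}\label{eq:inner}
\Lambda_k^{(i)}(D_i)\le\Lambda_k^{(i)}(\R^d)+C\beta^{-1/2}\qquad\text{for }z_i\in\cW\text{ and }k=1,2.
\end{equation}

\paragraph{Step 4: the gates.}
Let $R=2S$ and $\Omega'=\Omega\cup\cG_{\beta,R}$. This set satisfies~\eqref{ek2}. It coincides with $\Omega$ near the local minima outside $\cW$, so by Lemma~\ref{lem:notrap} it satisfies~\eqref{ek1} with a smaller constant. For $i\in\Imin$, let $D_i$ be its canonical model, and define $\alpha_i$ by $\T(D_i)=\T(E(\alpha_i))$. By monotonicity and Theorem~\ref{thm:ek},
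\[
\lambda_1\ge\lambda_{1,\beta}(\Omega')\ge\e^{-\beta\sH}\sum_{i\in\Imin}\frac{\sk_i}{\Phi(\sqrt{\kappa_i}\alpha_i)}\Big(1-C\sqrt{\log\beta/\beta}\Big).
\]
The sets $\Omega$ and $\Omega'$ coincide in $\{\rho\le R\}$, which contains $\Theta_{i,\beta}(B_S)$. Thus $D_i$ is also a model of $\Omega$, of radius $S$. By Theorem~\ref{thm:harm}, \eqref{eq:inner} and~\eqref{eq:fullspec}, and then by Theorem~\ref{thm:iso},
\[
\lambda_2\le\min\Big\{\ell,\min_{i\in\Imin}\Lambda_1^{(i)}(D_i)\Big\}+C\beta^{-1/2}\le\min\Big\{\ell,\min_{i\in\Imin}\Lambda_1^{(i)}(E(\alpha_i))\Big\}+C\beta^{-1/2}.
\]
Dividing the last two estimates gives $\lambda_2/\lambda_1\le J^\star\e^{\beta\sH}(1+C\sqrt{\log\beta/\beta})$, which is the required upper bound.

Finally, suppose that $z_0$ is the only local minimum in $\cK$. By Lemma~\ref{lem:notrap}, every open subset of $\cK$ then satisfies~\eqref{ek1} with one small constant $c_0$. This proves the last statement of Theorem~\ref{thm:opt}. \qed

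\end{document}
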